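\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[top=95pt,bottom=80pt,left=85pt,right=85pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Thm}{Main Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theorem}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\bC}{\breve{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Big tangent bundles on Fano threefolds of Picard number two]
{A short proof of the classification of Fano threefolds of Picard number two with big tangent bundle}
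\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kim, and Lee proved that a Fano threefold $X$ of Picard number 2 has big tangent bundle exactly when $(-K_X)^3\ge 34$. We give a shorter and more elementary proof. Instead of computing classes of total dual VMRTs from universal families, we bound their degrees on a single $1$-cycle from below. The argument also decides bigness for the blow-up of $\PP^3$ along any smooth irreducible curve, and it treats conic bundles over $\PP^2$ with no Fano hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and Fano varieties are smooth. For a smooth projective variety $X$, let $\Pi:\PP(T_X)\to X$ be the projectivization in the sense of Grothendieck and let $\zeta$ be its tautological class. The bundle $T_X$ is called big when $\zeta$ is big.

Toric varieties have this property by a theorem of Hsiao \cite{Hsi}. H\"oring, Liu, and Shao \cite{HLS} showed that a del Pezzo surface or threefold has it exactly when its degree is at least $5$ (see also Mallory \cite{Mal} for surfaces). H\"oring and Liu \cite{HL} showed that, among Fano threefolds of Picard number 1, it holds only for $\PP^3$, the quadric $Q$, and the quintic del Pezzo threefold $V_5$. The next case was settled by Kim, Kim, and Lee, and our purpose is to give a simpler proof of their result.

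\begin{Thm}[\cite{KKL}]
For every Fano threefold $X$ of Picard number 2, bigness of $T_X$ is equivalent to $(-K_X)^3\ge 34$. Thus $T_X$ is big for all members of the families No.~26--36 of \cite[Table~2]{MM}, and for no member of the families No.~1--25.
\end{Thm}

The only earlier proof that we know is the one in \cite{KKL}. It finds the classes of certain divisors on $\PP(T_X)$, the total dual VMRTs, by Chern class computations on compactified universal families and by elementary transformations of projective bundles. It also uses the theorems of \cite{HLS} on del Pezzo surfaces and threefolds, the space of conics on $V_5$, and counts of bitangent lines to a quartic surface, and it treats conic bundles one family at a time.

None of these inputs is needed here. We keep the idea of using total dual VMRTs, and most of our divisors already occur in \cite{KKL}, but we ask less about them. To disprove bigness, it is enough to find a positive combination $\gamma$ of the rational curves involved on which these divisors have nonnegative degree (Proposition~\ref{criterion}). Each divisor has degree at least $-2$ on its own curves (Lemma~\ref{bound}), and the other lower bounds come from restricting to one well-chosen curve. To prove bigness, we multiply explicit symmetric tensors.

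Two of the resulting statements go beyond \cite{KKL}.
\begin{itemize}
\item[(a)] The blow-up of $\PP^3$ along a smooth irreducible curve has big tangent bundle exactly when the curve is planar or a twisted cubic (Theorem~\ref{space}). This removes the hypothesis on quadrisecants from \cite[Theorem~4.3]{KKL}.
\item[(b)] A conic bundle over $\PP^2$ of Picard number 2 with discriminant of degree at least $3$ never has big tangent bundle, whether or not it is Fano (Theorem~\ref{conic}).
\end{itemize}

Like the original proof, ours relies on the classification of Mori and Mukai. We use it in the following form (\cite[Table~2]{MM}; for the extremal contractions see also \cite{MM2} and \cite[\S12.3]{IP}). \emph{Fano threefolds of Picard number 2 form 36 families. One has $(-K_X)^3\le 32$ in No.~1--25 and $(-K_X)^3\ge 34$ in No.~26--36, and every member of a family has the structure shown in Table~\ref{table}.} Apart from this, we use standard facts on free curves and conic bundles, classical projective geometry, and the irreducibility of the family of lines on $V_5$.

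Section~2 contains the criterion. Sections~3, 4, and 5 deal with del Pezzo fibrations, blow-ups of $\PP^3$ and $Q$, and conic bundles, respectively. The Main Theorem follows from the statements listed in the last column of the table.

\begin{table}[ht]
\footnotesize\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{l|X|c}
\hline
No. & Structure of $X$ & Big $T_X$\\
\hline
1, 2, 3, 4, 5, 7, 10 & del Pezzo fibration of degree $1,2,2,3,3,4,4$ & no (\ref{lowdegree})\\
14 & blow-up of $V_5$ along an intersection of two hyperplane sections & no (\ref{quintic})\\
9, 12, 15, 19, 22, 25 & blow-up of $\PP^3$ along a nonplanar curve of degree $7,6,6,5,4,4$ & no (\ref{space})\\
13, 17, 21, 23 & blow-up of $Q$ along a curve of degree $6,5,4,4$ & no (\ref{quadric})\\
6, 8, 11, 16, 18, 20, 24 & conic bundle over $\PP^2$ with discriminant of degree $6,6,5,4,4,3,3$ & no (\ref{conic})\\
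\hline
27, 28, 30, 33 & blow-up of $\PP^3$ along a twisted cubic, plane cubic, conic, line & yes (\ref{space})\\
26, 29, 31 & blow-up of $Q$ along a curve of degree $3,2,1$ & yes (\ref{quadric})\\
32 & divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$ & yes (\ref{rest})\\
34, 35, 36 & toric variety & yes (\ref{rest})\\
\hline
\end{tabularx}
\medskip
\caption{The 36 families, grouped by the argument that applies to them.}
\label{table}
\end{table}

\section{Total Dual VMRTs and a Test for Non-bigness}

Let $X$ be a smooth projective variety of dimension $n\ge2$. A point of $\PP(T_X)$ is a nonzero covector up to scale. By a \emph{tensor of degree $k\ge0$ and twist $B$} we mean a nonzero section $\sigma$ of $\Sym^kT_X\otimes\Oo_X(B)$. It gives a form $\sigma_x$ of degree $k$ on each cotangent space, and it defines an effective divisor $\Dd\sim k\zeta+\Pi^*B$. Every effective divisor on $\PP(T_X)$ arises in this way. We also call $B$ the twist of $\Dd$, and for a $1$-cycle $\gamma$ on $X$ we put
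\[
\pr{\Dd}{\gamma}=B.\gamma .
\]
Twists add when tensors are multiplied.

\begin{Lem}[{cf.\ \cite[Section~2]{HLS}}]\label{kodaira}
If $T_X$ is big and $A$ is ample, then there is a tensor of twist $-A$. If there is a tensor of twist $-L$ with $L$ big, then $T_X$ is big.
\end{Lem}

\begin{proof}
The first assertion is Kodaira's lemma. For the second, choose $A$ with $\zeta+\Pi^*A$ ample, and $m>0$ with $mL-A$ effective. The $m$-th power of the tensor shows that $k\zeta-\Pi^*A$ is effective for some $k\ge0$. Hence $(k+1)\zeta$ is the sum of an ample class and an effective class.
\end{proof}

A smooth rational curve $\ell\subseteq X$ is \emph{unbendable} if $T_X|_\ell\cong\Oo(2)\oplus\Oo(1)^{\oplus r}\oplus\Oo^{\oplus s}$. A nonzero $\xi\in H^0(\ell,\Omega_X|_\ell)$ then vanishes nowhere, so it lifts $\ell$ to a curve $\widetilde\ell\subseteq\PP(T_X)$, called a \emph{minimal section}. Since $\zeta.\widetilde\ell=0$, we have $\Dd.\widetilde\ell=\pr{\Dd}{\ell}$. We say that a prime divisor $\bC\subseteq\PP(T_X)$ is \emph{swept out by $\ell$} if it dominates $X$ and is the closure of a union of minimal sections over unbendable curves numerically equivalent to $\ell$. Our examples will be total dual VMRTs in the sense of \cite{HR,OSW,HLS}, but we need none of their general theory.

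\begin{Lem}\label{bound}
Let $\bC$ be swept out by $\ell$. Then
\begin{itemize}
\item[(a)] $\pr{\Dd}{\ell}\ge0$ for every prime divisor $\Dd\neq\bC$,
\item[(b)] $\pr{\bC}{\ell}\ge-2$.
\end{itemize}
\end{Lem}

\begin{proof}
One of the minimal sections is not contained in $\Dd$, which gives (a).

For (b), let $\sigma$ be a tensor defining $\bC$, of degree $k$ and twist $B$. The map $\bC\to X$ is smooth on a dense open subset of $\bC$, and there the derivative of $\sigma$ along the fibers of $\Pi$ is nonzero. Choose a minimal section meeting this open set, given by $\xi\in H^0(\ell',\Omega_X|_{\ell'})$ with $\ell'\equiv\ell$. Contracting $\sigma$ with $\xi^{k-1}$ yields a nonzero section of $T_X(B)|_{\ell'}$. All summands of $T_X|_{\ell'}$ have degree at most $2$, so $B.\ell\ge-2$.
\end{proof}

A special case of (b) is obtained by a deformation count in the proof of \cite[Proposition~4.2]{KKL}; compare also \cite[Proposition~4]{OSW}. The following criterion is a dual form of \cite[Lemma~2.2]{KKL}, with a combination of curves in place of a combination of divisors.

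\begin{Prop}\label{criterion}
Let $\bC_1,\ldots,\bC_m$ be prime divisors, not necessarily distinct, swept out by $\ell_1,\ldots,\ell_m$, and let $\gamma=\sum a_i\ell_i$ with all $a_i>0$. If $\pr{\bC_i}{\gamma}\ge0$ for all $i$, then $T_X$ is not big.
\end{Prop}

\begin{proof}
By the hypothesis and Lemma~\ref{bound}(a), $\pr{\Dd}{\gamma}\ge0$ for every prime divisor $\Dd$, hence for every effective one. For $A$ ample we have $-A.\gamma<0$, so no tensor has twist $-A$. Now apply Lemma~\ref{kodaira}.
\end{proof}

Recall that a rational curve is \emph{free} if the pull-back of $T_X$ to its normalization is globally generated. The non-free rational curves lie in a countable union of proper subvarieties. A general member of a covering family is free, and a general deformation of a free curve avoids a given closed subset of codimension $2$ (see \cite[II.3.7, II.3.10, II.3.11]{Kol}).

By a \emph{$0$-curve} we mean a smooth rational curve with trivial normal bundle, or equivalently a smooth free rational curve of anticanonical degree $2$. The $0$-curves form an open subset of the Hilbert scheme which is smooth of dimension $n-1$, and the evaluation map of its universal family is \'etale. Let $\Kk_\ell$ be the connected component containing a given $0$-curve $\ell$. The conormal directions of the members of $\Kk_\ell$ form an irreducible set of dimension $2n-2$, which is a union of minimal sections. Its closure is therefore a prime divisor swept out by $\ell$, and we denote it by $\bC_\ell$. For general $x\in X$, the fiber of $\bC_\ell$ over $x$ is the union of the hyperplanes $(T_x\ell')^\perp$, where $\ell'$ runs over the finitely many members of $\Kk_\ell$ through $x$. There are at most countably many divisors $\bC_\ell$.

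\begin{Rmk}[{cf.\ \cite[Corollary~2.13]{HLS}}]\label{vertical}
Let $\pi:X\to Y$ be a conic bundle, with $X$ and $Y$ smooth and $n\le3$. A smooth fiber $F$ is a $0$-curve. Under $\Omega_X^{n-1}\cong T_X(K_X)$, the form $\wedge^{n-1}d\pi$ becomes a tensor of degree $1$ and twist $K_X-\pi^*K_Y$, tangent to the fibers. It vanishes only at singular points of fibers. These have codimension at least $2$, since the fiber over a general point of each component of the discriminant is a pair of distinct lines (see \cite[Proposition~1.2]{Bea}). So the divisor of this tensor is prime and equals $\bC_F$. In particular, $\bC_F$ has twist $K_X-\pi^*K_Y$.
\end{Rmk}

For a smooth hypersurface $S\subseteq X$, we write $\widetilde S\subseteq\PP(T_X)$ for the lift of $S$ by its conormal directions. If $F\subseteq S$ is a $0$-curve of $X$ with $S.F=0$, then the part $\widetilde S|_F$ lying over $F$ is a minimal section.

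\section{Del Pezzo Fibrations}

The first statement is \cite[Proposition~2.8]{KKL}. We deduce it from the criterion, using a pair of pencils as in \cite{HLS}.

\begin{Prop}\label{lowdegree}
If a smooth projective threefold $X$ is fibered over a curve and the general fiber $S$ is a del Pezzo surface of degree at most $4$, then $T_X$ is not big.
\end{Prop}

\begin{proof}
The surface $S$ is the blow-up of $\PP^2$ at five or more points $z_i$. The lines through $z_1$ and the conics through $z_2,\ldots,z_5$ give two conic bundles on $S$, whose fibers satisfy $F_1.F_2=2$. By Remark~\ref{vertical}, on $S$ we have
\[
\pr{\bC_{F_i}}{F_1+F_2}=(K_S+2F_i).(F_1+F_2)=0\qquad(i=1,2),
\]
so $T_S$ is not big by Proposition~\ref{criterion}.

As $S$ has trivial normal bundle, $\Sym^kT_X|_S$ has a filtration with quotients $\Sym^jT_S$, $0\le j\le k$. A tensor on $X$ of twist $-A$, with $A$ ample, would restrict nontrivially to a general $S$ and give a tensor on $S$ of twist $-A|_S$. By Lemma~\ref{kodaira} there is none, and $T_X$ is not big.
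\end{proof}

In degree $5$ we also watch how the directions of one family of $0$-curves vary along a member of another. Such variation of tangent directions is studied in depth in \cite{HL}.

\begin{Prop}\label{quintic}
Let $X$ be the blow-up of $V_5\subseteq\PP^6$ along a smooth curve $\Gamma$ cut out by two hyperplanes. Then $T_X$ is not big.
\end{Prop}

\begin{proof}
The Picard group of $X$ is generated by the hyperplane class $H$ and the exceptional divisor $D$. The pencil $|H-D|$ defines $p:X\to\PP^1$. A smooth fiber $S$ is the blow-up of $\PP^2$ at four points $z_1,\ldots,z_4$ in general position, and $H|_S\sim D|_S\sim-K_S$. Thus the smooth conics in the smooth fibers are numerically equivalent $0$-curves of $X$. Let $F$ be one of them. If $\bC_{F'}\ne\bC_F$ for another such conic $F'$, then $\pr{\bC_F}{F}=\pr{\bC_F}{F'}\ge0$ by Lemma~\ref{bound}(a), and Proposition~\ref{criterion} applies with $\gamma=F$. So we may assume that all these conics give the same divisor $\bC_F$.

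The lines on $V_5$ cover it and are parametrized by an irreducible surface \cite{FN}. A general line is therefore free and misses $\Gamma$. Its preimage $\ell\subseteq X$ is a $0$-curve and a section of $p$. We claim that
\begin{equation}\label{two-bounds}
\pr{\bC_\ell}{F}\ge4\qquad\text{and}\qquad\pr{\bC_F}{\ell}\ge1 .
\end{equation}
Together with Lemma~\ref{bound}(b), these bounds let us apply Proposition~\ref{criterion} with $\gamma=F+2\ell$.

For the first bound, let $S$ be a general fiber. The members of $\Kk_\ell$ are transverse to $S$, so $\widetilde S\not\subseteq\bC_\ell$. Take for $F$ the strict transform of a general conic through $z_1,\ldots,z_4$, so that $\widetilde S|_F\not\subseteq\bC_\ell$. The four exceptional curves of $S\to\PP^2$ are lines on $V_5$, and they meet $F$ at four distinct points outside $D$. Every line on $V_5$ is a limit of general lines, so away from $D$ its conormal directions lie in $\bC_\ell$. Hence $\widetilde S|_F$ meets $\bC_\ell$ over these four points.

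For the second bound, let $\sigma$ be a tensor defining $\bC_F$, of degree $k$ and twist $B$. For general $x$, the form $\sigma_x$ is a product of pairwise non-proportional vectors of $\ker dp_x$. Hence, wherever $p$ is smooth, $\sigma_x$ is a binary form in $\Sym^k(\ker dp_x)$, and it is squarefree for general $x$. On a smooth fiber $S$, Remark~\ref{vertical} attaches tensors $v_1$ and $v_2$ to the pencils of lines through $z_1$ and through $z_2$. They define distinct prime divisors of $\PP(T_X|_S)$, both contained in $\bC_F$, so $v_1v_2$ divides $\sigma|_S$. Both are tangent to the strict transform of the line $z_1z_2$, so the discriminant of $\sigma_x$ vanishes along this curve, which is not contained in $D$.

Letting $S$ vary, we see that the discriminant vanishes along a prime divisor $R\ne D$ of $X$. The image of $R$ in $V_5$ is ample and $\ell\cap D=\emptyset$, so $R$ meets $\ell$. Now $p$ is smooth along the section $\ell$, and $\ker dp|_\ell\cong N_{\ell|X}\cong\Oo^{\oplus2}$. Thus $\sigma|_\ell$ is a binary form with coefficients in $H^0(\PP^1,\Oo(B.\ell))$. Its discriminant has a zero, but does not vanish identically because $\ell$ is general. Therefore $B.\ell\ge1$, and \eqref{two-bounds} is proved.
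\end{proof}

\section{Tensors on Blow-Ups}

Let $f:X=\Bl_\Gamma Z\to Z$ be the blow-up of a smooth projective threefold along a smooth irreducible curve, with exceptional divisor $D$. The \emph{strict transform} of a divisor on $\PP(T_Z)$ is the closure in $\PP(T_X)$ of its part over $Z\setminus\Gamma$. Its twist can be found without leaving $Z$.

Call a holomorphic arc $\eps\mapsto(x(\eps),\xi(\eps))$ in the cotangent bundle of $Z$ \emph{admissible} if $z=x(0)\in\Gamma$, $x'(0)\notin T_z\Gamma$, and $\xi(0)$ annihilates both $T_z\Gamma$ and $x'(0)$. For a tensor $\sigma$ on $Z$, let $w(\sigma)\ge0$ be the least order of vanishing of $\sigma(x(\eps),\xi(\eps))$ at $\eps=0$ among all admissible arcs.

\begin{Lem}\label{arcs}
If $\sigma$ has degree $k$ and twist $B$, then the strict transform of its divisor has twist $f^*B+(k-w(\sigma))D$. Hence $X$ has a tensor of twist $f^*B+jD$ for every integer $j\ge k-w(\sigma)$.
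\end{Lem}

\begin{proof}
In local coordinates, $f(u,v,t)=(u,uv,t)$ and $D=\{u=0\}$. The arcs $x(\eps)$ in the definition are exactly the images of the arcs $\hat x(\eps)$ crossing $D$ transversally, and the image of $df$ at $\hat x(0)$ is spanned by $T_z\Gamma$ and $x'(0)$. So $(x,\xi)$ is admissible if and only if $f^*\xi=\eps\omega$ for a holomorphic covector field $\omega$ along $\hat x$. Every $\omega$ occurs, since $u\,\Omega_X\subseteq f^*\Omega_Z$.

Regard $\sigma$ as a rational section of $\Sym^kT_X\otimes\Oo_X(f^*B)$. Then $\sigma(x,\xi)=\eps^k\sigma(\hat x,\omega)$. The least order of $\sigma(\hat x,\omega)$ is the order of this section along $D$, which therefore equals $w(\sigma)-k$. For the last assertion, multiply by a power of the equation of $D$.
\end{proof}

Below, $Z$ is $\PP^3$ or $Q$, the hyperplane class and its pull-back are both written $H$, and $d=\deg\Gamma$. The divisors are those of \cite[Propositions~3.6, 4.1, 4.2, and 4.5]{KKL}, but we work with their equations. The first half of the next proof follows \cite[Remark~3.5]{KKL}, with an explicit form in place of a dimension count.

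\begin{Theorem}\label{space}
Let $\Gamma\subseteq\PP^3$ be any smooth irreducible curve and $X=\Bl_\Gamma\PP^3$. Then $T_X$ is big exactly when $\Gamma$ is planar or a twisted cubic.
\end{Theorem}

\begin{proof}
We identify $\PP(T_{\PP^3})$ with the variety of pairs $(x,P)$, where $P$ is a plane and $x\in P$. A form of bidegree $(a,k)$ in $(x,P)$ is a tensor of degree $k$ and twist $(a-k)H$.

Suppose that $\Gamma$ is planar or a twisted cubic. Then $X$ has a tensor $\tau$ of twist $2H-2D$. In the first case it is the square of the equation of a plane containing $\Gamma$. In the second, it comes from Remark~\ref{vertical} for the $\PP^1$-bundle $X\to\PP^2$ defined by $|2H-D|$. The planes tangent to $\Gamma$ form a proper subvariety of the dual space, so some nonzero form of bidegree $(0,k)$ vanishes on them. This form has $w\ge1$, so $X$ has a tensor $\sigma$ of twist $-kH+(k-1)D$. Then $\sigma^2\tau^{k-1}$ has twist $-2H$, and $T_X$ is big by Lemma~\ref{kodaira}.

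In the remaining cases $\Gamma$ is nonplanar and $d\ge4$. For $j=1,2$, let $\ell_j$ be the strict transform of a general line through $j$ points of $\Gamma$. These curves move in covering families, so they are free, and in particular $4-D.\ell_j\ge2$. Thus $D.\ell_j=j$, the curve $\ell_2$ is a $0$-curve, and $T_X|_{\ell_1}\cong\Oo(2)\oplus\Oo(1)\oplus\Oo$. Consider the prime divisors
\begin{align*}
\Sigma_1&=\{(x,P)\mid P\text{ is tangent to }\Gamma\},\\
\Sigma_2&=\{(x,P)\mid x\in l\subseteq P\text{ for a secant or tangent line $l$ of }\Gamma\},
\end{align*}
and their strict transforms $\bC_1$ and $\bC_2$. By construction $\bC_2=\bC_{\ell_2}$.

The divisor $\bC_1$ is swept out by $\ell_1$. Indeed, take a general $(x,P)\in\Sigma_1$, with $P$ tangent at $z$, and let $\ell_1$ be the strict transform of the line $xz$. The conormal bundle of $P$ gives a map $\Oo(-1)\to\Omega_X|_{\ell_1}$, which vanishes at $\ell_1\cap D$ by the proof of Lemma~\ref{arcs}. It therefore defines a minimal section, which lies in $\bC_1$ and passes through $(x,P)$.

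Let $g$ be the genus of $\Gamma$, let $\delta$ be the number of nodes of a general plane projection of $\Gamma$, and put
\[
e=\tbinom d2-\delta=d+g-1\ge3 .
\]
Bidegrees can be read off from general fibers of the two projections, as these fibers are reduced. By Pl\"ucker's formula, $\Sigma_1$ has bidegree $(0,2e)$. A general plane contains $\binom d2$ secants and a general point lies on $\delta$ of them, so $\Sigma_2$ has bidegree $(\binom d2,\delta)$.

Put $\gamma=(e-2)\ell_1+\ell_2$. By Lemma~\ref{arcs}, the strict transform $\Dd$ of a divisor of bidegree $(a,k)$ has twist $(a-k)H+(k-w)D$, whence
\[
\pr{\Dd}{\ell_1}=a-w,\qquad \pr{\Dd}{\gamma}=e(a-w)+k-a .
\]
For $\Sigma_1$ we have $k-a=2e$, and $a-w\ge-2$ by Lemma~\ref{bound}(b), so $\pr{\bC_1}{\gamma}\ge0$. For $\Sigma_2$ we have $k-a=-e$. By Proposition~\ref{criterion}, it remains to show that $w\le a-1$ for $\Sigma_2$.

Let $l$ be the secant through two general points $y_1,y_2\in\Gamma$. Projection from $l$ is a map $\Gamma\to\PP^1$ of degree $d-2\ge2$, so it ramifies at some point $z$. It is unramified at $y_1$ and $y_2$, because the osculating plane at either point misses the other. Thus $z\notin l$, and the plane $P$ spanned by $l$ and $z$ is tangent to $\Gamma$ at $z$. Let $m\subseteq P$ be a general line through $z$. Near $z$, the curve $m\times\{P\}$ gives an admissible arc. Since $P$ contains only finitely many secant or tangent lines, the equation of $\Sigma_2$ restricts to a nonzero form of degree $a$ on $m\times\{P\}$. This form vanishes at the point $m\cap l\ne z$, so its order at $z$ is at most $a-1$.
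\end{proof}

\begin{Theorem}\label{quadric}
Let $\Gamma$ be a smooth irreducible curve of degree $d$ on a smooth quadric $Q\subseteq\PP^4$, and suppose that $X=\Bl_\Gamma Q$ is Fano. Then $T_X$ is big exactly when $d\le3$.
\end{Theorem}

\begin{proof}
Let $q$ be the symmetric bilinear form on $\CC^5$ defining $Q$. We use the same letter for a point and a vector representing it. For isotropic vectors $x$ and $y$,
\begin{equation}\label{square}
q(x,y)=-\tfrac12\,q(x-y,x-y).
\end{equation}
A covector at $x\in Q$ is given by $q(\xi,\cdot)$, where $\xi\in x^\perp$ is determined modulo $x$. The form $q(\xi,\xi)$ is a tensor of twist $-2H$ on $Q$. So $X$ has a tensor $\tau$ of twist $-2H+2D$ by Lemma~\ref{arcs}.

Let $\sigma(x,\xi)$ be the Chow form of $\Gamma$, evaluated on the linear forms $q(x,\cdot)$ and $q(\xi,\cdot)$ (see \cite[Chapter~3]{GKZ}). It has degree $d$ in $x\wedge\xi$, and it vanishes exactly when $q(x,y)=q(\xi,y)=0$ for some $y\in\Gamma$. If the hyperplane $\xi^\perp$ cuts the divisor $y_1+\cdots+y_d$ on $\Gamma$, then
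\begin{equation}\label{product}
\sigma(x,\xi)=c\prod_{i=1}^d q(x,y_i)
\end{equation}
with $c\ne0$ independent of $x$. For $x\in Q\setminus\Gamma$, the vanishing of $\sigma$ says that the covector is conormal to a line $xy\subseteq Q$ with $y\in\Gamma$. The triples $(y,x,[\xi])$ with this property form an irreducible fourfold. So $\sigma$ is a tensor on $Q$ of degree $d$ and twist $0$, with irreducible zero set.

The lines on $Q$ meeting $\Gamma$ form an irreducible family, which covers $Q$ because every hyperplane $x^\perp$ meets $\Gamma$. The strict transform $\ell$ of a general one is free, so $3-D.\ell\ge2$. Hence $D.\ell=1$ and $\ell$ is a $0$-curve. The strict transform of the divisor of $\sigma$ is thus a positive multiple of $\bC_\ell$, and its twist is $(d-w)D$, where $w=w(\sigma)$.

If $w\le d$, then $T_X$ is not big, by Proposition~\ref{criterion} with $\gamma=\ell$. If $w>d$, then $X$ has a tensor of twist $-D$. Its square times $\tau$ has twist $-2H$, so $T_X$ is big. It remains to compare $w$ with $d$.

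\smallskip
\noindent\underline{Case $d\ge4$.} We show that $w\le4$. No line meets $\Gamma$ in a scheme of length at least $3$, since it would lie on $Q$ and its strict transform would have anticanonical degree at most $0$. Choose $z\in\Gamma$ with $\Gamma\not\subseteq z^\perp$. This is possible, as otherwise the span of $\Gamma$ would lie in $Q$, which contains no plane. The hyperplanes containing the tangent line at $z$ cut a linear system on $\Gamma$ with base divisor exactly $2z$. A general such hyperplane $\xi^\perp$ therefore cuts $2z+y_3+\cdots+y_d$, with no $y_i$ in the finite set $\Gamma\cap z^\perp$.

The surface $Q\cap\xi^\perp$ is smooth at $z$. Take an arc $x(\eps)$ on it with $x(0)=z$ and general tangent direction. Then $(x(\eps),\xi)$ is admissible. Moreover $q(x'(0),x'(0))\ne0$, because the nondegenerate $3$-dimensional space $z^\perp/\CC z$ has no isotropic $2$-dimensional subspace. By \eqref{square}, $q(x(\eps),z)$ has order $2$. By \eqref{product}, $\sigma(x(\eps),\xi)$ has order $4$.

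\smallskip
\noindent\underline{Case $d\le3$.} We show that $w>d$. The curve $\Gamma$ is rational, since $Q$ contains no plane and hence no plane cubic. Given an admissible arc, parametrize $\Gamma$ by a vector polynomial $y(t)$ of degree $d$ with $y(0)=x(0)$. Up to a nonzero constant, $\sigma(x(\eps),\xi(\eps))$ is the resultant of
\[
\varphi=q(x(\eps),y(t))\qquad\text{and}\qquad\psi=q(\xi(\eps),y(t))=q(\xi(\eps),y(t)-x(\eps)),
\]
viewed as polynomials of formal degree $d$ in $t$. Both lie in the ideal $(\eps,t)^2$, the first by \eqref{square} and the second by admissibility. Substituting $t=\eps s$ gives $\varphi=\eps^2\varphi_1$ and $\psi=\eps^2\psi_1$, where $\varphi_1$ and $\psi_1$ are polynomials in $s$ with holomorphic coefficients. By the homogeneity properties of the resultant,
\[
\eps^{d^2}\Res_t(\varphi,\psi)=\eps^{4d}\Res_s(\varphi_1,\psi_1).
\]
Thus $w\ge4d-d^2$, which exceeds $d$ for $d=1,2$. For $d=3$, the coefficients of $s^3$ in $\varphi_1$ and $\psi_1$ are both divisible by $\eps$. Hence so is $\Res_s(\varphi_1,\psi_1)$, and $w\ge4$.
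\end{proof}

\section{Conic Bundles over the Plane}

One argument covers all the conic bundles with non-empty discriminant in Table~\ref{table}. The cycle $\gamma$ consists of a doubled fiber and four sections over a line.

\begin{Theorem}\label{conic}
Let $X$ be a smooth projective threefold of Picard number 2, and let $\pi:X\to\PP^2$ be a conic bundle whose discriminant has degree $d\ge3$. Then $T_X$ is not big.
\end{Theorem}

\begin{proof}
Let $F$ be a smooth fiber and $h=\pi^*\Oo_{\PP^2}(1)$. Since the Picard number is $2$, all curves contracted by $\pi$ are numerically proportional. The two components of a reducible fiber have anticanonical degree $1$, so they are numerically equivalent. Hence every divisor has even degree on $F$.

Let $L\subseteq\PP^2$ be a very general line. The surface $S=\pi^{-1}(L)$ is smooth, and $S\to L$ has $d$ singular fibers, each a pair of $(-1)$-curves. As $L$ varies, the lifts $\widetilde S$ fill a dense subset of $\bC_F$. So we may assume that $\widetilde S$ lies in none of the countably many divisors $\bC_\ell\ne\bC_F$.

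We first show that every section $C$ of $S\to L$ is free in $X$. Choose countably many prime divisors $R_i\subseteq X$ whose union contains all non-free rational curves. If $\pi(R_i)\ne\PP^2$, then $L\not\subseteq\pi(R_i)$. Otherwise $R_i\cap S$ is irreducible by Bertini's theorem, and its degree over $L$ is the even number $R_i.F$. In neither case does $R_i$ contain $C$, so $C$ is free. Adjunction on $S$ now gives
\[
2\le-K_X.C=-K_S.C+h.C=C^2+3 .
\]
Thus $C^2\ge-1$, and $C$ is a $0$-curve of $X$ if equality holds.

Next we find four sections with $C^2=-1$. Contracting one component of each singular fiber maps $S$ to a Hirzebruch surface $\FF_r$, and the bound $C^2\ge-1$ forces $r\le1$. Changing the choice in one fiber changes the parity of $r$. So $2^{d-1}\ge4$ of the choices give $\FF_1$. For each of them, the same bound shows that the negative section of $\FF_1$ avoids the blown-up points. Its preimage in $S$ is a section with $C^2=-1$, which meets exactly the components that were not contracted. Different choices therefore give different sections, and we pick four of them, $\ell_1,\ldots,\ell_4$.

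Put $\gamma=2F+\ell_1+\cdots+\ell_4$. By Remark~\ref{vertical},
\[
\pr{\bC_F}{\gamma}=(K_X+3h).\gamma=2\cdot(-2)+4\cdot1=0 .
\]
Let $\Dd$ be one of the divisors $\bC_{\ell_i}$, and suppose that $\Dd=\bC_{\ell_i}$ for exactly $j$ indices $i$. We have $\Dd\ne\bC_F$, because the $\ell_i$ are not tangent to the fibers of $\pi$. So $\widetilde S\not\subseteq\Dd$, and for a general fiber $F\subseteq S$ the minimal section $\widetilde S|_F$ is not contained in $\Dd$. A covector conormal to $S$ at a point of $\ell_i$ is conormal to $\ell_i$. Hence $\widetilde S|_F$ meets $\Dd$ over the $j$ distinct points $F\cap\ell_i$, and $\pr{\Dd}{F}\ge j$. Lemma~\ref{bound} now gives
\[
\pr{\Dd}{\gamma}=2\pr{\Dd}{F}+\sum_{i=1}^4\pr{\Dd}{\ell_i}\ge2j-2j=0,
\]
and Proposition~\ref{criterion} applies.
\end{proof}

\begin{Rmk}\label{rest}
The four families that remain are $\PP^1$-bundles over $\PP^2$, and Lemma~\ref{kodaira} applies to them directly.

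For No.~32 we argue as in \cite[Remark~2.5]{KKL}. Let $h_1$ and $h_2$ be the hyperplane classes of the two factors, so that $K_X\sim-2h_1-2h_2$. The two projections give tensors of twists $K_X+3h_i$ by Remark~\ref{vertical}. Their product has twist $-h_1-h_2$, so $T_X$ is big.

No.~34--36 are toric, so they fall under Hsiao's theorem \cite{Hsi} (see also \cite{Liu}). Here is a direct argument. Each invariant prime divisor $D_i$ is fixed pointwise by the one-parameter subgroup of its ray, whose generating vector field is thus a tensor of twist $-D_i$. The product of these tensors has twist $-\sum D_i\sim K_X$, so $T_X$ is big.
\end{Rmk}

Every row of Table~\ref{table} has now been treated, with no generality assumption on $X$ within its family. This proves the Main Theorem.

\end{document}
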